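\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}_n(\R)}
\newcommand{\ASL}{\mathrm{ASL}_n(\R)}
\newcommand{\les}{\preccurlyeq}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\side}{side}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Jarn\'ik-type theorems for subhomogeneous functions]{Jarn\'ik-type theorems for generic lattices\\ and small values of forms}
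\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hausdorff measure form of Schmidt's theorem on generic lattices. For an arbitrary open set $E\subseteq\R^n$, the lattices with infinitely many points in $E$ have zero or full Hausdorff measure according as a series of Hausdorff contents attached to $E$ converges or diverges. This gives a zero--full law for the $\psi$-approximable elements in the orbit of any continuous subhomogeneous function, and answers a question of Kleinbock and Skenderi. For every real homogeneous polynomial, however singular, we compute the resulting Hausdorff dimension from a resolution of singularities. We also find the exact dimension of the set of quadratic forms without integer zeros that are uniformly approximable with a given large exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

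Margulis' proof of the Oppenheim Conjecture \cite{Ma} shows that a nondegenerate indefinite irrational quadratic form in $n\ge3$ variables takes arbitrarily small values at nonzero integer points. For generic forms the rate at which this happens is known. The exponent was found in \cite{GGN,AM,KY}, and Kleinbock and Skenderi \cite{KS} obtained an exact criterion for a wide class of functions. The subject of this paper is the null set of forms which beat the generic rate.

We first recall the setting of \cite{KS}. Throughout, $n\ge2$, $m$ is Lebesgue measure, and $\|\cdot\|$ is the Euclidean norm. For vectors in $\R^\ell$, both $|\cdot|$ and the inequality $\les$ are understood componentwise.

\begin{defn}
Let $f:\R^n\to\R^\ell$ and $\psi:\R_{\ge0}\to(\R_{>0})^\ell$.
\begin{itemize}
\item $f$ is \textsl{subhomogeneous} if it is Borel and, for some $d>0$, one has $|f(tx)|\les t^d|f(x)|$ whenever $0<t<1$ and $x\in\R^n$.
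\item $A_{f,\psi}:=\{x\in\R^n:|f(x)|\les\psi(\|x\|)\}$.
\item $f$ is \textsl{$\psi$-approximable} if $A_{f,\psi}\cap\Z^n$ is infinite.
\item $f$ is \textsl{uniformly $\psi$-approximable} if for all large $T$ there is $v\in\Z^n$ with $0<\|v\|\le T$ and $|f(v)|\les\psi(T)$.
\end{itemize}
For $s\ge0$ we put $\psi_s(z):=\max(1,z)^{-s}$.
\end{defn}

According to \cite[Theorem 1.3]{KS}, if $f$ is subhomogeneous and $\psi$ is nonincreasing and satisfies a regularity condition, then
\[
W_{f,\psi}:=\{g\in\SL: f\circ g\text{ is $\psi$-approximable}\}
\]
is null when $m(A_{f,\psi})<\infty$ and conull otherwise. In \cite[\S5.3]{KS} the authors ask for the Hausdorff dimension of $W_{f,\psi}$ in the first case, and for a mass transference principle adapted to it. They point out that the usual methods do not seem to apply. Indeed, $A_{f,\psi}$ can be almost any star body, and need not resemble a neighborhood of a subspace or of a manifold.

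We show that no information about its shape is needed, once volume is replaced by Hausdorff content.

\begin{defn}
A \textsl{gauge} is a nondecreasing function $\varphi:\R_{>0}\to\R_{>0}$ such that $\varphi(0+)=0$ and $\varphi(r)/r^n$ is nonincreasing; we set $\varphi(0)=0$. The \textsl{content} $\HH^\varphi_\infty(Y)$ of a set $Y$ is the infimum of $\sum\varphi(\diam Y_i)$ over all countable covers $(Y_i)$ of $Y$. For $E\subseteq\R^n$ let
\[
S_\varphi(E):=\sum_{k=0}^\infty2^{kn}\,\HH^\varphi_\infty\big(2^{-k}E\cap\Omega\big),\qquad\Omega:=\{x\in\R^n:1\le\|x\|\le2\}.
\]
\end{defn}

We write $\HH^h$ for the Hausdorff measure defined by a function $h$, and $\HH^t$, $\HH^t_\infty$ when the function is $r^t$. A subset $W$ of a Riemannian manifold has \textsl{full} $\HH^h$-measure if $\HH^h(W\cap O)=\HH^h(O)$ for every open set $O$. Here is the case $G=\SL$ of Theorems \ref{lattices} and \ref{asymptotic}.

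\begin{thm}\label{main}
Let $D=n^2-1$, let $\varphi$ be a gauge, and let $h(r)=r^{D-n}\varphi(r)$.
\begin{itemize}
\item[\rm(i)] Let $E\subseteq\R^n$ be open. The set of $g\in\SL$ for which $g\Z^n\cap E$ is infinite has zero $\HH^h$-measure if $S_\varphi(E)<\infty$, and full $\HH^h$-measure otherwise.
\item[\rm(ii)] Let $f$ be continuous and subhomogeneous, and let $\psi$ be nonincreasing. Then $W_{f,\psi}$ has zero $\HH^h$-measure if $S_\varphi(A_{f,\psi})<\infty$, and full $\HH^h$-measure otherwise.
\end{itemize}
\end{thm}

For $\varphi(r)=r^n$ the series converges exactly when the volume is finite. In that case (i) is the zero--one law of Schmidt \cite{Sc} for open sets, and (ii) is the criterion of \cite{KS} for continuous $f$. When the zero set of $f$ is smooth, the series is easy to evaluate.

\begin{cor}\label{smooth1}
Let $f:\R^n\to\R$ be positively homogeneous of degree $d>0$ and $C^1$ away from the origin. Suppose that $f$ has zeros in $\R^n\ssm\{0\}$ and that $\nabla f\ne0$ at all of them. Let $\psi$ be nonincreasing and $0<t\le1$. Then $W_{f,\psi}$ has zero or full $\HH^{D-1+t}$-measure according as
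\[
\int_1^\infty z^{n-1}\big(\psi(z)z^{-d}\big)^t\,dz
\]
converges or diverges. In particular, $\dim W_{f,\psi_s}=D-1+\frac n{s+d}$ when $s\ge n-d$.
\end{cor}

Singularities change the answer. In \S\ref{examples} we attach to each real homogeneous polynomial $f$ a continuous nondecreasing function $\lambda_f$ on $[0,n]$. It is piecewise linear with rational coefficients, it can be read off from any resolution of singularities of $f$, and $\lambda_f(n)$ is the real log canonical threshold of $f$ on $\R^n\ssm\{0\}$.

\begin{thm}\label{poly}
Let $f\ne0$ be a real homogeneous polynomial of degree $d$ with a zero in $\R^n\ssm\{0\}$. Let $s\ge0$ and $0<t\le n$. Then $W_{f,\psi_s}$ has full $\HH^{D-n+t}$-measure if $(s+d)\lambda_f(t)\le n$, and zero $\HH^{D-n+t}$-measure otherwise. Hence
\[
\dim W_{f,\psi_s}=D-n+\max\Big\{t\in[0,n]:\lambda_f(t)\le\frac n{s+d}\Big\}.
\]
\end{thm}

Uniform approximation does not lead to limsup sets and needs a different argument. We carry it out for quadratic forms, whose generic uniform exponent is $n-2$. A form with a nontrivial integer zero is uniformly approximable at any rate. So we let $\Sing(s)$ be the set of real quadratic forms in $n$ variables that are uniformly $\psi_s$-approximable and have no zero in $\Z^n\ssm\{0\}$.

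\begin{thm}\label{uniform}
Let $n\ge3$, and let $N=n(n+1)/2$ be the dimension of the space of quadratic forms. Suppose that
\begin{equation}\label{range}
s\ge n\qquad\text{and}\qquad s+\frac{2n}s\ge2n-2.
\end{equation}
Then for every nonempty open set $O$ of indefinite forms,
\[
\dim\Sing(s)=\dim\big(\Sing(s)\cap O\big)=N-2+\frac ns.
\]
\end{thm}

Condition \eqref{range} holds for all $s\ge n$ if $n=3$ or $4$, and for all $s\ge2n-2$ in general.

Let us place these results among earlier work. The passage from Lebesgue to Hausdorff measure for limsup sets of balls is the mass transference principle of Beresnevich and Velani \cite{BV}. It was extended to neighborhoods of subspaces by Allen and Beresnevich \cite{AB}, to neighborhoods of sets with a local scaling property by Allen and Baker \cite{ABa}, and to rectangles by Wang and Wu \cite{WW}. Smooth cases such as Corollary \ref{smooth1} can be approached by combining these tools with \cite{KS}. Koivusalo and Rams \cite{KR}, Eriksson-Bique \cite{EB} and He \cite{He} allow arbitrary open sets, placed inside a given sequence of balls whose limsup has full measure. Proposition \ref{transfer} below is a variant of their results, proved with the net contents that Falconer \cite{Fa} used for sets with large intersection. Series of contents also govern the dimension of random covering sets, as Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala showed \cite{FJJS}.

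In our problem no sequence of balls is given. We build a substitute out of $E$ itself by a stopping time argument (Lemma \ref{stopping}), and it can be used because Schmidt's theorem holds for all Borel sets.

As for Theorem \ref{uniform}, the corresponding problem for linear forms was studied by Baker \cite{Ba}, Bugeaud, Cheung and Chevallier \cite{BCC}, and Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, among others. Our lower bound moves from one rational hyperplane to the next, an idea that goes back to Khintchine's construction of singular vectors. Our upper bound uses the classical device of three independent consecutive best approximations.

The paper is organized as follows. In \S\ref{generic} we prove the theorem on open sets, for a class of groups that includes the three main examples of \cite{KS}. In \S\ref{approx} we deduce the zero--full law for subhomogeneous functions and prove Theorem \ref{uniform}. The content calculations behind Corollary \ref{smooth1} and Theorem \ref{poly} are in \S\ref{examples}, and \S\ref{remarks} lists what is left open.

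\section{Hausdorff measure results for lattices}\label{generic}

Let $G$ be a closed subgroup of $\ASL=\SL\ltimes\R^n$, equipped with a Riemannian metric, and let $\PP\subseteq\Z^n$. From now on $D:=\dim G$. For $E\subseteq\R^n$ put
\[
W(E):=\{g\in G: gv\in E\text{ for infinitely many }v\in\PP\}.
\]

\begin{defn}\label{admissible}
The pair $(G,\PP)$ is \textsl{admissible} if
\begin{itemize}
\item[(a)] the linear parts of the elements of $G$ act transitively on $\R^n\ssm\{0\}$;
\item[(b)] $W(F)$ is conull in $G$ for every Borel set $F$ with $m(F)=\infty$.
\end{itemize}
\end{defn}

Property (b) follows from the Siegel and Rogers axioms of \cite{KS}; see \cite[Theorem 2.9(ii)]{KS}. By \cite[Theorems 2.5, 2.6 and 2.8]{KS}, the pair $(\ASL,\Z^n)$ is therefore admissible. So are $\SL$ and, for even $n$, $\mathrm{Sp}_n(\R)$, with $\PP$ the set of nonzero or of primitive integer vectors.

Fix an admissible pair and a gauge $\varphi$, and let $h(r):=r^{D-n}\varphi(r)$. Note that $\varphi$ is continuous and that $\varphi(cr)\le c^n\varphi(r)$ for $c\ge1$. Thus bi-Lipschitz maps change $\varphi$-contents and $h$-contents by bounded factors.

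\begin{thm}\label{lattices}
\begin{itemize}
\item[\rm(i)] If $E\subseteq\R^n$ and $S_\varphi(E)<\infty$, then $\HH^h(W(E))=0$.
\item[\rm(ii)] If $E_1,E_2,\dots$ are open and $S_\varphi(E_i)=\infty$ for all $i$, then $\bigcap_iW(E_i)$ has full $\HH^h$-measure.
\end{itemize}
\end{thm}

We use Frostman's lemma in the following form \cite[\S II]{Ca}. Each bounded Borel set $Y\subset\R^n$ contains the compact support of a measure $\mu$ such that $\mu(Y)\gg_n\HH^\varphi_\infty(Y)$ and $\mu(B)\le\varphi(\diam B)$ for all Borel sets $B$. The first lemma moves content from $\R^n$ to $G$.

\begin{lem}\label{lift}
Let $K\subset G$ be compact and $C\ge1$. There is $L\ge1$ with the following properties. Let $k$ be large, let $C^{-1}\le2^{-k}\|v\|\le C$, and put $p(g):=2^{-k}gv$.
\begin{itemize}
\item[\rm(i)] For $Y\subseteq\Omega$ one has $\HH^h_\infty(K\cap p^{-1}Y)\ll\HH^\varphi_\infty(Y)$.
\item[\rm(ii)] Let $g\in K$, let $r$ be small, and let $Y\subseteq B(p(g),r)$ be Borel. Then $p^{-1}Y\cap B(g,2Lr)$ contains a compact set $K'$ with $\HH^h_\infty(K')\gg r^{D-n}\HH^\varphi_\infty(Y)$.
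\end{itemize}
The thresholds for $k$ and $r$ and the implied constants depend only on $G$, $K$ and $C$.
\end{lem}

\begin{proof}
If $g$ is the map $x\mapsto g_0x+z$, then $p(g)=g_0u+\varepsilon z$ with $u=2^{-k}v$ and $\varepsilon=2^{-k}$. For $\varepsilon=0$ this is an orbit map of a transitive action, hence a submersion. The vector $u$ ranges over a compact subset of $\R^n\ssm\{0\}$. So for small $\varepsilon$ the maps $p$ lie in a $C^2$-compact family of submersions near $K$. The inverse function theorem now gives uniform $L$ and $\rho>0$ such that, for each $g\in K$, the map $p$ can be completed to an $L$-bi-Lipschitz map
\[
\Phi=(p,p'):B(g,\rho)\to\R^n\times\R^{D-n}
\]
whose image contains $B(\Phi(g),\rho/L)$.

Cover $K$ by boundedly many of these balls. The preimage in $K$ of a set of diameter at most $r\le4$ is then covered by $O(r^{n-D})$ sets of diameter $r$, at a cost $O(\varphi(r))$. This proves (i).

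For (ii), let $r\le\rho/2L$, let $\mu$ be a Frostman measure on $Y$, and let $\mu'$ be Lebesgue measure on the closed ball of radius $r$ about $p'(g)$. The image of $\mu\times\mu'$ under $\Phi^{-1}$ has mass $\gg r^{D-n}\HH^\varphi_\infty(Y)$, and it gives mass $\ll h(\diam B)$ to any set $B$. Take $K'$ to be its support.
\end{proof}

Call an open set $U\subseteq G$ \textsl{ample} if for almost every $g\in G$ and every $M>0$ there are arbitrarily small $r$ for which $U\cap B(g,r)$ contains a compact set $K'$ with $\HH^h_\infty(K')\ge Mr^D$.

\begin{prop}\label{transfer}
Suppose that $h(r)/r^D\to\infty$ as $r\to0$. If $U_1,U_2,\dots$ are ample, then $\HH^h(O\cap\bigcap_jU_j)=\infty$ for every nonempty open $O\subseteq G$.
\end{prop}

\begin{proof}
Work in a chart inside $O$ that contains $[0,1]^D$. A \textsl{cube} will be a half-open dyadic subcube of $[0,1)^D$, and a \textsl{figure} will be a finite union of cubes. Let $\MM(Y)$ be the infimum of $\sum h(\side S_i)$ over all covers of $Y$ by cubes $S_i$. These cubes may be taken disjoint, and $\MM\asymp\HH^h_\infty$ on subsets of $[0,1)^D$.

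Let $U$ be ample and $M>0$. Call a cube $R$ \textsl{good} if it contains a figure $A_R$ with $\overline{A_R}\subset U$ and $\MM(A_R)\ge M\,m(R)$. We claim that for each $\delta>0$ the good cubes of side at most $\delta$ cover almost all of $[0,1)^D$. To see this, take an interior point $g$, a small $r$ and a set $K'$ as in the definition of ampleness, with a large constant $M'$ in place of $M$. The set $K'$ is covered by boundedly many cubes of side $\asymp r$, so one of them, $R$, has $\MM(K'\cap R)\gg M'm(R)$. The subcubes of $R$ of a fixed tiny side that meet $K'$ form a figure with closure in $U$. Thus $R$ is good if $M'$ is large enough. It follows that almost no $g$ is a density point of the uncovered set, which proves the claim.

Next we show that for every figure $A$ and every $\varepsilon\in(0,1)$ there is a figure $A'$ with
\begin{equation}\label{step}
A'\subseteq A,\qquad\overline{A'}\subset U,\qquad\MM(A')\ge(1-\varepsilon)\MM(A).
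\end{equation}
Write $A$ as a union of cubes $P$ of a common side $\delta$, and take $M=h(\delta)/\delta^D$. In each $P$ choose finitely many disjoint good cubes $R$ of total measure at least $(1-\varepsilon)m(P)$. Let $A'$ be the union of all the corresponding figures $A_R$.

Consider a cover of $A'\cap P$ by disjoint cubes $S_i\subseteq P$. Since $h(r)/r^D$ is nonincreasing, $h(\side S_i)\ge M\,m(S_i)$. So an $S_i$ that contains some of the chosen cubes costs at least $M$ times their total measure. If a chosen $R$ lies in no $S_i$, then the $S_i$ lying strictly inside $R$ cover $A_R$ and cost at least $M\,m(R)$. No $S_i$ is counted twice, so the cover costs at least $(1-\varepsilon)h(\delta)$.

Now take any cover of $A'$ by disjoint cubes. Keep those of side at least $\delta$. For each $P$ that they do not cover, replace the members of the cover inside $P$ by $P$ itself. The result covers $A$, and the cost has grown by a factor of at most $(1-\varepsilon)^{-1}$. This proves \eqref{step}.

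Start from any cube $A_0=P$, for which $\MM(P)=h(\side P)$. Apply \eqref{step} to $U_1,U_2,\dots$ in turn, with $\prod(1-\varepsilon_j)\ge1/2$. We get decreasing figures $A_j$, and the compact set $\bigcap_j\overline{A_j}$ lies in $\overline P\cap\bigcap_jU_j$. Every open cover of this set covers some $A_j$, whence
\[
\HH^h\Big(\overline P\cap\bigcap_jU_j\Big)\gg h(\side P).
\]
Sum this over $\gg\delta^{-D}$ cubes of side $\delta$ with disjoint closures, and let $\delta\to0$.
\end{proof}

The next lemma turns divergence of $S_\varphi(E)$ into infinite volume of an auxiliary set.

\begin{lem}\label{stopping}
Suppose that $\varphi(r)/r^n\to\infty$ as $r\to0$. Let $E$ be open with $S_\varphi(E)=\infty$, and let $M>0$. For $k\ge0$ there are families $\mathcal C_k$ of dyadic cubes in $\R^n$, of side at most $2^{-k}$ and meeting $\Omega$, such that
\begin{equation}\label{heavy}
\HH^\varphi_\infty(2^{-k}E\cap R)\ge M\,m(R)
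\end{equation}
for each $R\in\mathcal C_k$, and such that $F:=\bigcup_k\bigcup_{R\in\mathcal C_k}2^kR$ has infinite measure.
\end{lem}

\begin{proof}
Fix $k$. Call a half-open dyadic cube \textsl{heavy} if it has side at most $2^{-k}$ and satisfies \eqref{heavy}. A cube of side $r$ has content at least $\varphi(r)$, because $\varphi(r)/r^n$ is nonincreasing and $m(Y)\le(\diam Y)^n$. As $E$ is open, every point of $2^{-k}E$ therefore lies in a heavy cube.

Let $\mathcal C_k$ consist of the maximal heavy cubes that meet $\Omega$. They are disjoint and cover $2^{-k}E\cap\Omega$. Put $F_k=\bigcup_{R\in\mathcal C_k}2^kR$. If some $R\in\mathcal C_k$ has side $2^{-k}$, then $m(F_k)\ge1$. Otherwise the parent of each $R\in\mathcal C_k$ violates \eqref{heavy}, and so
\[
\HH^\varphi_\infty(2^{-k}E\cap\Omega)\le\sum_{R\in\mathcal C_k}2^nM\,m(R)=2^nM\,2^{-kn}m(F_k).
\]
In both cases $m(F_k)\ge\min\big(1,(2^nM)^{-1}2^{kn}\HH^\varphi_\infty(2^{-k}E\cap\Omega)\big)$. Hence $\sum_km(F_k)=\infty$. The sets $F_k$ have bounded overlap, since $F_k$ lies within distance $\sqrt n$ of $2^k\Omega$.
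\end{proof}

\begin{proof}[Proof of Theorem \ref{lattices}]
Let $K\subset G$ be compact. If $g\in K$, $k$ is large and $\|gv\|\asymp2^k$, then $\|v\|\asymp2^k$. There are $O(2^{kn})$ integer vectors of this size. By Lemma \ref{lift}(i),
\[
\HH^h_\infty\big(K\cap W(E)\big)\ll\sum_{k\ge k_0}2^{kn}\HH^\varphi_\infty(2^{-k}E\cap\Omega)
\]
for all large $k_0$. A set of zero content has zero Hausdorff measure, so (i) follows.

We turn to (ii). Suppose first that $\varphi(r)/r^n$ is bounded. Then $\HH^h$ is a multiple of the Riemannian volume, and $S_\varphi(E_i)=\infty$ means that $m(E_i)=\infty$. So the statement follows from Definition \ref{admissible}(b).

Suppose now that $\varphi(r)/r^n\to\infty$, and let $E$ be one of the $E_i$. Then $W(E)$ is the intersection of the open sets
\[
U_j=\{g\in G:gv\in E\text{ for some }v\in\PP\text{ with }\|v\|\ge j\}.
\]
By Proposition \ref{transfer} it suffices to show that each $U_j$ is ample.

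For $M\in\Z_{\ge1}$ let $F$ be the set given by Lemma \ref{stopping}. By Definition \ref{admissible}(b), almost every $g\in K$ lies in $W(F)$ for every such $M$. For such $g$ and $M$ there are arbitrarily large $k$, together with $v\in\PP$ and $R\in\mathcal C_k$, such that $2^{-k}gv\in R$ and $\|v\|\ge j$. Apply Lemma \ref{lift}(ii) with $Y=2^{-k}E\cap R$ and $r=2\sqrt n\,\side R$. By \eqref{heavy} we obtain a compact subset of $U_j\cap B(g,2Lr)$ of content $\gg Mr^D$. Neither $L$ nor the implied constant depends on $M$, and $K$ was arbitrary. Thus $U_j$ is ample.
\end{proof}

\section{Asymptotic and uniform approximation}\label{approx}

We begin with asymptotic approximation. Keep $(G,\PP)$, $\varphi$ and $h$ as in \S\ref{generic}.

\begin{thm}\label{asymptotic}
Let $f:\R^n\to\R^\ell$ be continuous and subhomogeneous, let $\psi$ be nonincreasing, and let $\nu$ be a norm on $\R^n$. The set
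\[
W=\{g\in G:|f(gv)|\les\psi(\nu(v))\text{ for infinitely many }v\in\PP\}
\]
has zero $\HH^h$-measure if $S_\varphi(A_{f,\psi})<\infty$, and full $\HH^h$-measure otherwise. Any countable intersection of sets of the latter kind also has full $\HH^h$-measure.
\end{thm}

\begin{proof}
The finiteness of $S_\varphi(E)$ is unaffected by dilating $E$. Indeed, a dilation changes contents by a bounded factor, and any dilate of $\Omega$ is covered by two sets of the form $2^j\Omega$.

Write $A=A_{f,\psi}$. Given $g\in G$, choose an integer $C\ge1$ such that $C^{-1}\nu(v)\le\|gv\|\le C\nu(v)$ for all large $v$. If such a $v$ satisfies $|f(gv)|\les\psi(\nu(v))$, then
\[
|f(C^{-1}gv)|\les|f(gv)|\les\psi(\nu(v))\les\psi(\|C^{-1}gv\|),
\]
so $gv\in CA$. Conversely, if $gv\in C^{-1}A$, then
\[
|f(gv)|\les|f(Cgv)|\les\psi(C\|gv\|)\les\psi(\nu(v)).
\]
With $A^\circ$ denoting the interior of $A$, we conclude that
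\[
\bigcap_{C\in\Z_{\ge1}}W(C^{-1}A^\circ)\subseteq W\subseteq\bigcup_{C\in\Z_{\ge1}}W(CA).
\]
Let $x\in A\ssm\{0\}$. Then $|f(x/2)|\les2^{-d}\psi(\|x\|)$, so every $y$ near $x/2$ satisfies $|f(y)|\les\psi(\|x\|)\les\psi(\|y\|)$. Thus $\frac12A\ssm\{0\}\subseteq A^\circ$, and $S_\varphi(A)=\infty$ implies $S_\varphi(A^\circ)=\infty$. Now apply Theorem \ref{lattices}.
\end{proof}

Theorem \ref{main} is the case $G=\SL$, $\PP=\Z^n\ssm\{0\}$ of Theorems \ref{lattices} and \ref{asymptotic}.

The rest of this section is devoted to Theorem \ref{uniform}, so let $n\ge3$. We give the space of quadratic forms the Hilbert--Schmidt norm, and write $\Pi_v$ for the hyperplane $\{Q:Q(v)=0\}$. We need three lemmata.

\begin{lem}\label{count}
Let $T\ge2$, and let $U\subsetneq\R^l$ be a subspace spanned by integer vectors of norm at most $T$. For $0<\rho\le T$, there are $O(T^{l-1}\rho)$ vectors $w\in\Z^l\ssm U$ with $\|w\|\le T$ and $\dist(w,U)\le\rho$. Consequently,
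\[
\sum_{w\in\Z^l\ssm U,\ \|w\|\le T}\frac{\|w\|}{\dist(w,U)}\ll T^l\log T.
\]
\end{lem}

\begin{proof}
Suppose that there is such a $w$. The integer points of the convex body $\{x:\|x\|\le T,\ \dist(x,U)\le\rho\}$ then span a subspace $U'\supsetneq U$. The section of the body by $U'$ has volume $\ll T^{\dim U}\rho^{\dim U'-\dim U}\le T^{l-1}\rho$, and the lattice $\Z^l\cap U'$ has covolume at least $1$. By Blichfeldt's inequality \cite{Bl}, a symmetric convex body whose lattice points span the ambient space contains $O(\text{volume}/\text{covolume})$ of them. This gives the first claim. For the second, sum over dyadic $\rho$, noting that $\dist(w,U)\ge T^{-l}$.
\end{proof}

\begin{lem}\label{transversal}
Let $u_1,\dots,u_k$ be linearly independent unit vectors, and let $\theta_i$ be the distance from $u_i$ to the span of $u_1,\dots,u_{i-1}$. Then the functional $Q\mapsto Q(u_i)$ is at distance at least $\theta_i$ from the span of the preceding ones. In particular, the forms in a fixed ball with $|Q(u_i)|\le\varepsilon_i$ for all $i$ have volume $\ll\prod_i\varepsilon_i/\theta_i$.
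\end{lem}

\begin{proof}
Let $U$ be the span of $u_1,\dots,u_{i-1}$. The projection of $u_i\otimes u_i$ to $U\otimes U$ has norm $1-\theta_i^2$. So its squared distance from $U\otimes U$ is $1-(1-\theta_i^2)^2\ge\theta_i^2$. The volume bound follows from Fubini's theorem.
\end{proof}

The third lemma says that the generic Oppenheim exponent persists inside each rational hyperplane $\Pi_v$.

\begin{lem}\label{ubiquity}
Let $v\in\Z^n$ be primitive and let $\Delta$ be a ball in $\Pi_v$. As $T\to\infty$, all of $\Delta$ except a subset of measure $o(1)$ lies within distance $T^{-n}\log^2T$ of the union of the sets $\Pi_v\cap\Pi_w$, where $w$ is primitive and $T/\log T\le\|w\|\le T\log T$.
\end{lem}

\begin{proof}
We prove this with distance $O(T^{-n}\log T)$ and with $\|w\|\asymp T$; the spare logarithms absorb all constants. After a change of variables in $\mathrm{GL}_n(\Z)$, we may assume that $v$ is the last basis vector. The forms in $\Pi_v$ are then
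\[
Q(x,x_n)=q(x)+x_nL(x),\qquad x\in\R^{n-1},
\]
with $q$ quadratic and $L$ linear. By dominated convergence it is enough to fix $L\ne0$ and let $q$ be uniformly distributed in a ball. Constants may depend on $L$ and on the ball.

Let $X$ be the set of primitive $x\in\Z^{n-1}$ with $T\le\|x\|\le2T$ and $L(x)\ge\|L\|\|x\|/2$. Then $\#X\asymp T^{n-1}$, and no two elements of $X$ are proportional. Put $\delta=T^{1-n}\log T$. Let $A_x$ be the event that $q(x)/L(x)$ is within $\delta$ of an integer. The functional $q\mapsto q(x)/L(x)$ has norm $\asymp T$, so $A_x$ has probability $(2+o(1))\delta$.

Let $x\ne y$ be in $X$, and let $\theta$ be the sine of the angle between them. By Lemma \ref{transversal}, each of the two functionals is at distance $\gg T\theta$ from the line through the other. Fubini's theorem shows that $A_x\cap A_y$ has probability $\ll\delta^2(1+(T\theta)^{-1})$.

If $\theta\ge T^{-1/2}$, this probability is in fact $(4+o(1))\delta^2$. Indeed, the event depends only on the projection of $q$ to a plane. In that plane it is periodic, with density $4\delta^2$ and with a fundamental cell of diameter $O(T^{-1/2})$. By Lemma \ref{count}, the pairs with $\theta<T^{-1/2}$ contribute in total
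\[
\ll\delta^2\,\#X\,\big(T^{n-3/2}+T^{n-2}\log T\big)=o\big((\delta\,\#X)^2\big).
\]
Since $\delta\,\#X\to\infty$, Chebyshev's inequality shows that some $A_x$ occurs with probability $1-o(1)$.

When $A_x$ occurs, there is a primitive vector $w=(x,x_n)$ with $\|w\|\asymp T$ and $|Q(w)|\ll\delta T$. Subtract $Q(w)\langle x,\cdot\rangle^2/\|x\|^4$ from $q$. This moves $Q$ into $\Pi_v\cap\Pi_w$, through a distance $O(\delta/T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
\textsl{Upper bound.} Fix $t>n/s$, and restrict attention to a fixed ball of forms. We show that $\HH^{N-2+t}(\Sing(s))=0$.

Let $Q\in\Sing(s)$. The minimum of $|Q(v)|$ over integer $v$ with $0<\|v\|\le T$ is a positive step function of $T$ that tends to $0$. Choose a minimizing vector at each jump. This gives primitive vectors $v_1,v_2,\dots$ of strictly increasing norm, hence pairwise nonproportional, and for large $j$
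\begin{equation}\label{records}
|Q(v_{j+1})|<|Q(v_j)|\le\|v_{j+1}\|^{-s}.
\end{equation}
Let $2\le A\le B\le T$ be powers of $2$ with $\|v_{j-1}\|\in[A/2,A]$, $\|v_j\|\in[B/2,B]$ and $\|v_{j+1}\|\in[T/2,T]$. Put $\delta=T^{-s}B^{-2}$ and $u_i=v_i/\|v_i\|$. By \eqref{records}, every form $Q'$ within $\delta$ of $Q$ satisfies
\begin{equation}\label{slabs}
|Q'(u_{j-1})|\ll B^{-s}A^{-2},\qquad|Q'(u_j)|\ll\delta,\qquad|Q'(u_{j+1})|\ll\delta.
\end{equation}
We shall use the fact that a set whose $\delta$-neighborhood has volume $V$ has $\HH^{N-2+t}_\infty$-content $\ll\delta^{t-2}V$.

Suppose first that $v_{j-1},v_j,v_{j+1}$ are linearly independent for infinitely many $j$. By Lemmata \ref{transversal} and \ref{count}, for given $A,B,T$ the forms that satisfy \eqref{slabs} for some independent triple have volume
\[
\ll A^nB^nT^n\cdot B^{-s}A^{-2}\delta^2\log^2T.
\]
So the corresponding forms $Q$ make up a set of content
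\[
\ll T^{n-st}A^{n-2}B^{n-s-2t}\log^2T\le T^{n-st}B^{2n-2-s-2t}\log^2T\le T^{n-st}\log^2T,
\]
where the last step uses \eqref{range}. This is summable over $A$, $B$ and $T$. Hence the forms of this first kind are $\HH^{N-2+t}$-null.

Otherwise all $v_j$ with large $j$ lie in a single rational plane. There are countably many such planes, so we may fix one and identify its integer points with $\Z^2$. The restriction of $Q$ to the plane is nonzero and not definite, so it is a product $L_1L_2$ of nonzero real linear forms. For $L\in\{L_1,L_2\}$ and large $i<k$ we have
\begin{equation}\label{gap}
1\le|\det(v_i,v_k)|\ll_Q\|v_k\|\max\big(|L(v_i)|,|L(v_k)|\big).
\end{equation}
If $L_1$ and $L_2$ were proportional, \eqref{records} and \eqref{gap} would give $1\ll\|v_{j+1}\|^{1-s/2}$, which is false for large $j$. So they are independent, and for each large $j$ one of them is $O(\|v_{j+1}\|^{-s})$ at $v_j$. By \eqref{gap}, the same factor cannot serve for two consecutive large indices. It therefore serves for both $j-1$ and $j+1$, and \eqref{gap} gives $\|v_j\|^s\ll_Q\|v_{j+1}\|$. As $s\ge3$, it follows that $B\le T^{1/2}$ for large $j$.

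Now use only the last two conditions in \eqref{slabs}, and apply Lemma \ref{count} with $l=2$. The volume is $\ll B^2T^2\delta^2\log T$, so the content is $\ll T^{3-st}\log T$. This is again summable, because $st>n\ge3$.

\smallskip
\textsl{Lower bound.} Fix $\kappa$ with $N-2<\kappa<N-2+n/s$; note that $\kappa<N-1$. Enumerate the primitive integer vectors as $z_1,z_2,\dots$. We construct a tree. Each node carries a primitive vector $v$, a closed ball $B$ of forms, a closed ball $\Delta$ of $\Pi_v$ lying in the interior of $B$, and a mass $\mu(B)\le r^\kappa$, where $r$ is the radius of $\Delta$.

Any form in $O$ has a real null direction. If the direction of a primitive $v$ is close to it, then $\Pi_v$ meets $O$. So we can choose a root with $B\subset O$ and $\mu(B)=r^\kappa$.

Consider a node of generation $j\ge1$. Let $T$ be very large in terms of this node, and put
\[
R=T^{-n}\log^2T,\qquad\rho=\|v\|^{-2}(T\log T)^{-s}.
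\]
Since $s\ge n$ and $\kappa-N+2<n/s$, as $T\to\infty$ we have
\begin{equation}\label{scales}
\rho=o(R)\qquad\text{and}\qquad R=o(\rho^{\kappa-N+2}).
\end{equation}
From here on, implied constants depend only on $n$. Let $X$ be a maximal $10R$-separated subset of the part of $\frac34\Delta$ covered by the sets $\Pi_v\cap\Pi_w$ of Lemma \ref{ubiquity}. By that lemma, the $11R$-neighborhood of $X$ covers at least half of $\frac12\Delta$. Hence $\#X\gg(r/R)^{N-1}$.

For each $x\in X$ fix a corresponding $w$. Choose $p\asymp(R/\rho)^{N-2}$ points $y$ in $\Pi_v\cap\Pi_w\cap B(x,R)$ that are $10\rho$-separated, with the same $p$ for all $x$. Each $y$ gives a child. Its vector is $w$, and its ball $B'$ is the closed ball of radius $\rho$ about $y$. Its disc $\Delta'\subset\Pi_w$ has radius $\rho/5$, lies in the interior of $B'$, and is disjoint from $\Pi_{z_j}$. Such a disc exists because $w\ne\pm z_j$ for large $T$. We divide $\mu(B)$ equally among the children, so that
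\[
\mu(B')\ll r^{\kappa-N+1}R\,\rho^{N-2}.
\]
By \eqref{scales}, this is at most $(\rho/5)^\kappa$ for large $T$, as required. For large $T$ we also have $\|w\|>\|v\|$, $\rho<r$ and $B'\subset B$. If $j\ge2$, the compact set $\Delta$ misses $\Pi_{z_{j-1}}$, so $B'$ misses it as well once $T$ is large.

Let $\mathcal K\subset O$ be the resulting Cantor set, and $\mu$ the resulting measure on it. No form in $\mathcal K$ has a nontrivial integer zero. Since $y\in\Pi_v$, every $Q\in B'$ satisfies $|Q(v)|\le\rho\|v\|^2\le\|w\|^{-s}$. So the vectors $v_j$ along the branch leading to $Q\in\mathcal K$ have increasing norms and satisfy $|Q(v_j)|\le\|v_{j+1}\|^{-s}$. Hence $\mathcal K\subseteq\Sing(s)$.

Finally, let $Y\subseteq\mathcal K$ be a Borel set of diameter $\eta>0$, and consider the last node whose ball contains $Y$. Then $Y$ meets two children, so $\eta\ge\rho$. There are three cases.
\begin{itemize}
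\item If $\eta\ge r$, then $\mu(Y)\le r^\kappa\le\eta^\kappa$.
\item If $R\le\eta<r$, then $Y$ involves $O((\eta/R)^{N-1})$ points of $X$. So $\mu(Y)\ll r^\kappa(\eta/r)^{N-1}\le\eta^\kappa$.
\item If $\rho\le\eta<R$, then $Y$ involves one point of $X$ and $O((\eta/\rho)^{N-2})$ children. So $\mu(Y)\ll\rho^\kappa(\eta/\rho)^{N-2}\le\eta^\kappa$.
\end{itemize}
The mass distribution principle gives $\dim\mathcal K\ge\kappa$.
\end{proof}

\section{Examples and content calculations}\label{examples}

The calculations below concern only the series $S_\varphi(A_{f,\psi})$. By Theorem \ref{asymptotic} they apply to every admissible pair, with $D=\dim G$. We first treat smooth systems.

\begin{prop}\label{smooth}
Let $f=(f_1,\dots,f_\ell)$, where $f_i$ is positively homogeneous of degree $d_i>0$ and $C^1$ away from the origin. Suppose that $Z=\{x\ne0:f(x)=0\}$ is nonempty and that $f$ is a submersion at each point of $Z$. Let $\psi$ be nonincreasing, and put $\varepsilon_i(k)=2^{-kd_i}\psi_i(2^k)$, where $\psi_i$ is the $i$-th component of $\psi$. Then $S_\varphi(A_{f,\psi})$ is finite if and only if
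\[
\sum_{k=0}^\infty2^{kn}\inf_{0<r\le1}\frac{\varphi(r)}{r^n}\prod_{i=1}^\ell\max\big(r,\varepsilon_i(k)\big)<\infty.
\]
\end{prop}

Next let $f$ be as in Theorem \ref{poly}. By Hironaka's theorem \cite{Hi}, there are a nonsingular variety $X$ over $\R$ and a proper birational morphism $\pi$ from $X$ to affine $n$-space such that the divisor of $f\circ\pi$ has simple normal crossings. On real points $\pi$ is proper with dense image, hence surjective. Every real point of $X$ is the center of a system of regular local coordinates $u_1,\dots,u_n$ in which $f\circ\pi$ is a unit times a monomial. In such a chart $\pi$ is analytic and semialgebraic.

Let $\mathcal Y$ be the finite set of those components of the divisor that have a real point not lying over the origin. For $Y\in\mathcal Y$, let $N_Y$ be the order of vanishing of $f\circ\pi$ along $Y$. Take coordinates in which $Y=\{u_1=0\}$. For $1\le j\le n$, let $\beta_Y(j)$ be the least order of vanishing along $Y$ of a $j\times j$ minor of the matrix
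\begin{equation}\label{logjac}
\Big(u_1\frac{\partial\pi}{\partial u_1},\ \frac{\partial\pi}{\partial u_2},\ \dots,\ \frac{\partial\pi}{\partial u_n}\Big),
\end{equation}
and put $\beta_Y(0)=0$. These numbers are finite because $\pi$ is birational. They do not depend on the coordinates, because $u_1\partial_1,\partial_2,\dots,\partial_n$ generate the vector fields tangent to $Y$. The Smith normal form of \eqref{logjac} over the local ring of $Y$ shows that $\beta_Y(j)$ is nondecreasing and convex in $j$. Extend $\beta_Y$ to $[0,n]$ by linear interpolation, and define
\[
\lambda_f(t):=\min_{Y\in\mathcal Y}\frac{\beta_Y(t)}{N_Y}.
\]

\begin{prop}\label{sublevel}
For $0<t\le n$ and small $\varepsilon>0$,
\[
\varepsilon^{\lambda_f(t)}\ll\HH^t_\infty\big(\{x\in\Omega:|f(x)|\le\varepsilon\}\big)\ll\varepsilon^{\lambda_f(t)}\log^n(1/\varepsilon).
\]
In particular, $\lambda_f$ does not depend on the resolution.
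\end{prop}

\begin{rmk}
Here are two instances of Theorem \ref{poly}.
\begin{itemize}
\item[(i)] For $f(x)=x_1\cdots x_n$ one can take $\pi$ to be the identity. Then $\lambda_f(t)=\max(0,t-n+1)$, and the dimension is $D-1+n/(s+n)$.
\item[(ii)] Let $f$ be an indefinite form of degree $d$ in the first $l$ variables, $2\le l<n$, that is nonsingular over $\mathbb C$ as a form in those variables. One blow-up of $\{x_1=\dots=x_l=0\}$ resolves it. The strict transform has $N_Y=1$ and $\beta_Y(t)=\max(0,t-n+1)$. The exceptional divisor has $N_Y=d$ and $\beta_Y(t)=\max(0,t-n+l)$. The dimension is therefore
\[
\min\Big(D,\ \max\Big(D-1+\frac n{s+d},\ D-l+\frac{nd}{s+d}\Big)\Big).
\]
If $d>l$, there is a phase transition at $s+d=n(d-1)/(l-1)$. Below it the dimension comes from vectors near the singular locus of $f$.
\end{itemize}
\end{rmk}

We now prove these statements.

\begin{proof}[Proof of Proposition \ref{smooth} and Corollary \ref{smooth1}]
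Put $Z_k=\{x\in\Omega:|f_i(x)|\le\varepsilon_i(k)\text{ for all }i\}$. Then $Z_{k+1}\subseteq2^{-k}A_{f,\psi}\cap\Omega\subseteq Z_k$, and $\varepsilon_i(k)\to0$ as $k\to\infty$. Near a point of $Z$ the functions $f_i$ are part of a $C^1$ coordinate system. So for large $k$ the set $Z_k$ is covered by boundedly many uniformly bi-Lipschitz images of a box
\[
\prod_{i=1}^\ell[-\varepsilon_i(k),\varepsilon_i(k)]\times[-c,c]^{n-\ell}
\]
with $c>0$ fixed. It also contains one such image, centered at a point of $Z$ of norm $3/2$.

Put $\mathcal N(r)=r^{-n}\prod_i\max(r,\varepsilon_i(k))$ for $0<r\le1$. The box is covered by $O(\mathcal N(r))$ sets of diameter $r$, and any such set contains a proportion $O(1/\mathcal N(r))$ of its volume. Its content is therefore $\asymp\inf_r\varphi(r)\mathcal N(r)$, which proves the proposition.

For $\ell=1$ and $\varphi(r)=r^{n-1+t}$, the infimum equals $\varepsilon_1(k)^t$ for large $k$. Comparing the series with an integral and applying Theorem \ref{main} gives the corollary.
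\end{proof}

For Proposition \ref{sublevel} we need a covering estimate of Vitushkin, Ivanov and Yomdin; see \cite{YC}. We include the short proof.

\begin{lem}\label{cover}
Let $p:[-1,1]^n\to\R^n$ be a $C^1$ semialgebraic map whose $j\times j$ Jacobian minors are bounded by $\sigma_j$ for $1\le j\le n$, and let $\sigma_0=1$. For each $r>0$, the image $A$ of $p$ is covered by $O(\sum_{j=0}^n\sigma_jr^{-j})$ cubes of side $r$. The constant depends only on $n$ and on the complexity of $p$.
\end{lem}

\begin{proof}
Take a translate of the grid of mesh $r$. In each closed grid cube that meets $A$, pick a face of least dimension that meets $A$, and let $\Lambda$ be its affine span. Then $A$ misses the boundary of the face, so a connected component of $A\cap\Lambda$ lies in its relative interior. The number of components of $A\cap\Lambda$ is bounded. Hence the number of cubes that meet $A$ is at most a constant times the number of grid flats that meet $A$.

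Let $A_J$ be the projection of $A$ to the coordinates in $J\subseteq\{1,\dots,n\}$. On average over the translate, the number of such flats is $1+\sum_{J\ne\varnothing}r^{-\#J}m(A_J)$. By semialgebraic choice, $A_J$ is the bijective image of a semialgebraic subset of $[-1,1]^n$ of bounded complexity. That subset has dimension at most $\#J$, and its $\#J$-dimensional measure is bounded by the Cauchy--Crofton formula. The area formula now gives $m(A_J)\ll\sigma_{\#J}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sublevel}]
\textsl{Upper bound.} Cover the real points of $\pi^{-1}(\Omega)$ by finitely many coordinate cubes $[-1,1]^n$ centered in this set. On one of them we have $|f\circ\pi|\asymp\prod_{i\in I}|u_i|^{N_i}$, where $\{u_i=0\}$ is a piece of some $Y_i\in\mathcal Y$ and $N_i=N_{Y_i}$. For small $\varepsilon$, cubes with $I=\varnothing$ can be ignored. The set $\{|f\circ\pi|\le\varepsilon\}$ is covered by the boxes
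\[
b_w=\{u\in[-1,1]^n:|u_i|\le2^{-w_i}\text{ for }i\in I\},
\]
where $w\in\Z_{\ge0}^I$ satisfies $w_i\le\log_2(1/\varepsilon)$ and $\prod_i2^{-N_iw_i}\ll\varepsilon$. There are $O(\log^n(1/\varepsilon))$ such boxes.

Rescale $b_w$ to $[-1,1]^n$. Then $\pi$ becomes a semialgebraic map $p_w$ whose complexity is bounded independently of $w$. Consider a $j\times j$ Jacobian minor of $\pi$. It vanishes along $\{u_i=0\}$ to order at least $\beta_{Y_i}(j)$ if it does not use the $i$-th column, and to order at least $\beta_{Y_i}(j)-1$ if it does. In the second case the rescaling supplies one more factor $2^{-w_i}$. So the $j\times j$ minors of $p_w$ are $O(\sigma(j))$, where
\[
\sigma(\tau):=\prod_{i\in I}2^{-w_i\beta_{Y_i}(\tau)}\qquad(0\le\tau\le n).
\]
Take $j=\lceil t\rceil-1$ and $r=\sigma(j+1)/\sigma(j)$. Since $\log\sigma$ is concave, $\sigma(l)r^{-l}\le\sigma(j)r^{-j}$ for $l=0,\dots,n$. Lemma \ref{cover} gives
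\[
\HH^t_\infty(\pi(b_w))\ll\sigma(j)r^{t-j}=\sigma(t)\le\prod_{i\in I}2^{-w_iN_i\lambda_f(t)}\ll\varepsilon^{\lambda_f(t)}.
\]

\textsl{Lower bound.} Let $Y$ attain the minimum that defines $\lambda_f(t)$. For each $j$ choose a $j\times j$ minor of \eqref{logjac} of order exactly $\beta_Y(j)$ along $Y$. Since $Y$ is smooth and irreducible, every nonempty open set of its real points is Zariski dense in it. So there is a real point of $Y$, not over the origin, near which $f\circ\pi$ is a unit times $u_1^{N_Y}$ and each chosen minor is a unit times $u_1^{\beta_Y(j)}$. Center the coordinates there. For small fixed $c$ and small $\delta$, define
\[
p(y)=\pi(\delta y_1,y_2,\dots,y_n),\qquad y\in[1/2,1]\times[-c,c]^{n-1}.
\]
For each $j$, some $j\times j$ Jacobian minor of $p$ has modulus $\asymp\delta^{\beta_Y(j)}$ on the whole domain.

Let $\mu$ be the image of Lebesgue measure under $p$, and let $B$ be a Borel set of diameter $r$. Freeze the variables not used by the chosen $j\times j$ minor, and keep only the $j$ components of $p$ that it uses. The resulting map is a semialgebraic local diffeomorphism of bounded complexity, so it is $O(1)$-to-one. Changing variables gives $\mu(B)\ll r^j\delta^{-\beta_Y(j)}$, and this also holds for $j=0$. A weighted geometric mean of two consecutive bounds gives $\mu(B)\ll r^t\delta^{-\beta_Y(t)}$. Hence the image of $p$ has content $\gg\delta^{\beta_Y(t)}$.

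On this image $|f|\ll\delta^{N_Y}$. If $c$ and $\delta$ are small, a fixed dilation carries the image into $\Omega$, and it multiplies $f$ by a constant. It remains to take $\delta$ to be a small constant multiple of $\varepsilon^{1/N_Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
The set $2^{-k}A_{f,\psi_s}\cap\Omega$ lies between two sublevel sets of $|f|$ in $\Omega$, both with $\varepsilon\asymp2^{-k(s+d)}$. Take $\varphi(r)=r^t$. By Proposition \ref{sublevel}, for large $k$ the $k$-th term of $S_\varphi(A_{f,\psi_s})$ lies between constant multiples of $2^{k(n-(s+d)\lambda_f(t))}$ and $k^n2^{k(n-(s+d)\lambda_f(t))}$. So the series diverges exactly when $(s+d)\lambda_f(t)\le n$, and Theorem \ref{main} applies. The dimension formula follows because $\lambda_f$ is continuous and nondecreasing with $\lambda_f(0)=0$.
\end{proof}

\section{Concluding remarks}\label{remarks}

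\subsection{The role of openness}
Theorem \ref{lattices}(ii) fails for general Borel sets. Let $G=\SL$ with $n\ge3$, let $\PP$ be the set of primitive vectors, and let $E$ be a linear hyperplane. Then $S_\varphi(E)=\infty$ for $\varphi(r)=r^{n-1}$. But each $g\in W(E)$ maps two independent integer vectors into $E$, so $\dim W(E)\le D-2$. This is why we assume that $f$ is continuous, whereas \cite{KS} needs only measurability.

\subsection{Smaller uniform exponents}
The lower bound in Theorem \ref{uniform} uses only $s\ge n$. The second condition in \eqref{range} comes from using just three consecutive best approximations in the upper bound. We have not removed it for $n\ge5$, and we have not determined $\dim\Sing(s)$ for $n-2<s<n$.

\subsection{Badly approximable functions}
Section 5.3 of \cite{KS} also asks for the dimension of the complement of $W_{f,\psi}$ when $m(A_{f,\psi})=\infty$. That question is not answered here.

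\end{document}
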